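\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\title[Liu's counterexample to the Yau--Tian--Donaldson conjecture]{A short proof for Liu's counterexample to the Yau--Tian--Donaldson conjecture}
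\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu found a polarized smooth projective fivefold which is K-polystable
although its polarization contains no extremal K\"ahler metric.  We give a
short proof of this theorem.  Using Harder--Narasimhan filtrations along the
four curves in the base, we write the Donaldson--Futaki invariant of any normal
ample test configuration as a sum of three nonnegative terms, and we deduce the
equality case from this formula.  Extremal metrics are excluded by an
integration by parts.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

\subsection{Background}

The work of Yau \cite{Yau93}, Tian \cite{Tia97} and Donaldson \cite{Don02} led
to the following algebraic prediction for the existence of constant scalar
curvature K\"ahler (cscK) metrics.

\begin{conj}[Yau--Tian--Donaldson]\label{conj:ytd}
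A polarized smooth complex projective variety $(Y,H)$ has a cscK metric in
$c_1(H)$ exactly when it is K-polystable with respect to normal ample test
configurations of all exponents.
\end{conj}

The conjecture holds for anticanonically polarized Fano manifolds
\cite{CDS15,Tia15}.  For general polarizations it becomes true when
K-polystability is replaced by suitable stronger conditions
\cite{BJ25,DZ25,Tru26}.  In the form above it was disproved by Liu
\cite{Liu26}.

\subsection{History of the counterexample}

Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{ACG+08} showed
that the existence of an extremal metric on certain projective bundles is
equivalent to the positivity of a polynomial on an interval.  They gave examples
in which positivity fails only at an irrational double root, so that the natural
destabilizing degeneration is not algebraic.  Liu constructed such an example
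with vanishing Futaki character and proved that it is K-polystable.

The difficulty is to treat test configurations which are not equivariant under
the automorphism group.  Liu obtains semistability from Donaldson's lower bound
for the Calabi functional \cite{Don05}.  For the equality case he combines Chow
stability of the base, Bergman kernel estimates on hyperbolic curves,
Sz\'ekelyhidi's theorem on filtrations \cite{Sze15}, a rationality theorem for
Duistermaat--Heckman densities, and a comparison of lattices after a ramified
base change.  He excludes extremal metrics by means of openness and uniqueness
theorems.  Tian and Zhang \cite[Section~3]{TZ26} have since given another
treatment of K-semistability and of the absence of cscK metrics.  They do not
treat K-polystability, and they ask for an easier way to test it on explicit
examples.  We know of no proof of K-polystability other than Liu's.

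\subsection{The counterexample}

We reprove Liu's main theorem without the tools just listed.

\begin{alphthm}[{\cite[Theorem~A]{Liu26}}]\label{thm:main}
One can find smooth connected complex projective curves $C_0,\dots,C_3$ with
genera
\begin{equation}\label{eq:genera}
 (g_0,g_1,g_2,g_3)=(3846511,\,10591,\,76,\,46)
\end{equation}
and with $\Hom(\Pic^0(C_i),\Pic^0(C_j))=0$ for $i\ne j$.  Given any curves of
these genera and any line bundles $M_i,L_i$ on $C_i$ with
\begin{equation}\label{eq:degrees}
\begin{aligned}
 (\deg M_i)_i&=(461999,\,13962,\,1068,\,260),\\
 (\deg L_i)_i&=(13397971,\,-11635,\,-712,\,-104),
\end{aligned}
\end{equation}
let $B=\prod_iC_i$, $M=\boxtimes_iM_i$ and $L=\boxtimes_iL_i$.  Let
$\pi\colon X=\mathbb P_B(\mathcal O_B\oplus L)\to B$ be the bundle of rank-one
quotients, and let $A=\mathcal O_X(1)\otimes\pi^*M$.  Then:
\begin{enumerate}
\item $X$ is a smooth projective fivefold, $A$ is ample, and $\Aut^0(X)$ is the
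group $\mathbb C^*$ of fiber scalings.
\item If $e\geq1$ and $(\mathcal X,\mathcal A)$ is a normal ample test
configuration with generic fiber $(X,A^e)$, then
$\DF(\mathcal X,\mathcal A)\geq0$.  If the invariant is zero, then
$(\mathcal X,\mathcal A)$ is the product configuration given by an integral
one-parameter subgroup of fiber scalings and a scalar character.
\item No K\"ahler metric in $c_1(A)$ is extremal.  In particular, none is cscK.
\end{enumerate}
Hence Conjecture~\ref{conj:ytd} fails for $(X,A)$.
\end{alphthm}

The condition on the Jacobians plays no role in our proof of (1)--(3).

\subsection{The equality case}

Assertion (2) follows from a description of the filtration of the test
configuration, in the conventions of Section~\ref{subsec:test-configurations}.

\begin{alphthm}[{\cite[Theorem~B]{Liu26}}]\label{thm:equality}
Let $(\mathcal X,\mathcal A)$ be a normal ample test configuration with generic
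fiber $(X,A^e)$.  Then $\DF(\mathcal X,\mathcal A)\geq0$.  If
$\DF(\mathcal X,\mathcal A)=0$, then there are $\alpha\in\frac1e\mathbb Z$ and
$\beta\in\mathbb Z$ such that, for every positive multiple $d$ of $e$, the
filtration of
\[
 H^0(X,A^d)=\bigoplus_{j=0}^dH^0(B,M^d\otimes L^j)
\]
is split by this decomposition and has the jump $\alpha d+\beta j$ on the
$j$-th summand.
\end{alphthm}

\subsection{Sketch of the proofs}

Put $h_i(x)=\deg M_i+x\deg L_i$ and $p=h_0h_1h_2h_3$.  To a test configuration
we attach a concave function $G$ on the polytope
\begin{equation}\label{eq:Omega}
 \Omega=\{(y_0,y_1,y_2,y_3,x)\mid 0\leq x\leq1,\ 0\leq y_i\leq h_i(x)\}.
\end{equation}
It resembles the concave transform of \cite{BC11}, but the coordinate $y_i$
records a Harder--Narasimhan slope on $C_i$ and not an order of vanishing.  For
this reason $G$ is nonincreasing in $y_i$, and Riemann--Roch on $C_i$ bounds the
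total weight by an integral of $G$ in which the face $y_i=0$ carries the extra
mass $1-g_i<0$.  Let $\phi(x)$ be the mean of $G$ on the slice of $\Omega$ over
$x$, and let $\phi_i(x)$ be its mean on the face $y_i=0$ of that slice.  We
obtain
\[
 \Bigl(\int_0^1p\Bigr)\DF\geq\int_0^1F\cdot(-\phi'')
 +2\sum_{i=0}^3(g_i-1)\int_0^1\frac p{h_i}(\phi_i-\phi),
\]
where $F\geq0$ is Liu's boundary polynomial.  Both terms are nonnegative.  If
$\DF=0$, then $G=\phi(x)$, and $\phi$ can bend only at the irrational root of
$F$.  Because the degrees of the $L_i$ have both signs, the filtration is then
bounded by the split filtration with real jumps $d\phi(j/d)$.  The actual jumps
are integers, and the loss from rounding must be negligible.  This removes the
bend and leaves a product.

Several ingredients are borrowed.  The example, the polynomial $F$, the plan of
pairing $F$ with an averaged profile, and the use of rounding errors and of
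poles along the central fiber come from \cite{Liu26}.  The functional
\eqref{eq:D} is a weighted form of Donaldson's toric functional \cite{Don02}.
Iterated Harder--Narasimhan filtrations on a tower of curves were used by Chen
to bound Hilbert functions \cite{Che15}; see also his convex bodies in
\cite{Che18}.  Lemma~\ref{lem:one-curve}(3) is a form of Xiao's inequality
\cite{Xia87}.  What we add is a count which is accurate to second order and is
therefore able to detect the equality case.  No statement of \cite{Liu26} is
used without proof.

\subsection{Structure of the paper}

Section~\ref{sec:preliminaries} collects standard facts.
Section~\ref{sec:fivefold} treats the geometry of $X$ and excludes extremal
metrics.  Section~\ref{sec:tower} estimates linear series on a tower of curves,
and Section~\ref{sec:formula} applies the estimates to the Donaldson--Futaki
invariant.  Theorem~\ref{thm:equality} is proved in
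Section~\ref{sec:classification}, and Theorem~\ref{thm:main} in
Section~\ref{sec:main-proof}.

\section{Preliminaries}\label{sec:preliminaries}

This section lists what we need about test configurations, vector bundles on
curves, and degrees of linear series.

\subsection{Test configurations}\label{subsec:test-configurations}

We follow \cite[Sections~2 and~3]{BHJ17}.  Let $(Y,H)$ be a polarized smooth
complex projective variety of dimension $n$.  Let
$(\mathcal Y,\mathcal H)\to\mathbb A^1_t$ be a normal ample test configuration
with generic fiber $(Y,H^e)$.  Degrees $d$ will be positive multiples of $e$.
Put $R_d=H^0(Y,H^d)$.  The trivialization over $t\ne0$ gives
\[
 \mathcal R_d:=H^0(\mathcal Y,\mathcal H^{d/e})
 =\bigoplus_{\tau\in\mathbb Z}t^{-\tau}\mathcal F^\tau R_d
 \subset R_d[t,t^{-1}],
\]
where $\mathcal F$ is a decreasing, multiplicative, linearly bounded
filtration.  For real $\tau$ we put
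$\mathcal F^\tau=\mathcal F^{\lceil\tau\rceil}$.  The test configuration is
recovered from the $\mathcal R_d$ by taking Proj.  If $w(d)$ is the sum of the
jumps of $\mathcal F$ on $R_d$, then
\[
 \dim R_d=a_0d^n+a_1d^{n-1}+O(d^{n-2}),\qquad
 w(d)=b_0d^{n+1}+b_1d^n+O(d^{n-1}),
\]
and the Donaldson--Futaki invariant is
\begin{equation}\label{eq:DF}
 \DF(\mathcal Y,\mathcal H)=\frac{2(a_1b_0-a_0b_1)}{a_0^2}.
\end{equation}
Our jumps are the negatives of the entries in \cite{Liu26}; the invariant is
the same.

Twisting by a character adds $cd/e$ to all jumps in degree $d$, for some
$c\in\mathbb Z$, and does not change $\DF$.  After a twist with $c\gg0$, all
jumps are nonnegative and the canonical compactification
$(\overline{\mathcal Y},\overline{\mathcal H})\to\mathbb P^1$ has
$\overline{\mathcal H}$ ample.  Then
\begin{equation}\label{eq:compactification}
 H^0(\overline{\mathcal Y},\overline{\mathcal H}{}^{d/e})
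 =\bigoplus_{\tau\geq0}t^{-\tau}\mathcal F^\tau R_d,
 \qquad
 (\overline{\mathcal H}{}^{n+1})=(n+1)!\,e^{n+1}b_0,
\end{equation}
the second equality because the space in the first has dimension
$w(d)+\dim R_d$.

\subsection{Vector bundles on curves}

Let $C$ be a smooth geometrically connected projective curve with a rational
point over a field $k$ of characteristic zero.  For a nonzero vector bundle
$\mathcal E$ on $C$, let $\mu_{\min}(\mathcal E)$ be the least slope of a
nonzero quotient bundle.

\begin{thm}[{\cite[Section~1.3]{HL10}, \cite[Section~6.4]{Laz04}}]
\label{thm:HN}
Let $\mathcal E,\mathcal E'$ be nonzero vector bundles on $C$.
\begin{enumerate}
\item $\mathcal E$ has a unique filtration by subbundles whose successive
quotients are semistable of strictly decreasing slopes.  For $y\in\mathbb R$,
let $\mathcal E^y$ be the term built from the quotients of slope at least $y$.
It contains every subsheaf $\mathcal G\ne0$ with
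$\mu_{\min}(\mathcal G)\geq y$.
\item $\mu_{\min}(\mathcal E\otimes\mathcal E')
=\mu_{\min}(\mathcal E)+\mu_{\min}(\mathcal E')$.
\item Let $\rho\colon Y\to C$ be a morphism from a projective variety, let $f$
be the pullback of the class of a rational point, and let the line bundle $N$ be
a quotient of $\rho^*\mathcal E$.  Then $N-\mu_{\min}(\mathcal E)f$ is nef.
\end{enumerate}
\end{thm}

The Harder--Narasimhan filtration in (1) commutes with extensions of $k$.  The
fields $k$ below have algebraic closure isomorphic to $\mathbb C$, so the
complex case of (2) and (3) is sufficient.

\subsection{The degree of a linear series}

Let $\mathbb K/k$ be a function field of transcendence degree $n$, and let
$W\subset\mathbb K$ be a nonzero finite-dimensional $k$-subspace.  Choose a
projective model $Y$ of $\mathbb K$ on which the sheaf $N=\mathcal O_YW$ is
invertible, and put $\deg W=(N^n)$.  By the projection formula this does not
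depend on $Y$; compare \cite{KK10}.  We put $\deg0=0$, and we write $WW'$ for
the span of all products.  We shall use the elementary fact that
\begin{equation}\label{eq:nef}
 (P^n)\leq(Q^n)\quad\text{if $P,Q$ are nef $\mathbb Q$-divisors and $Q-P$ is
 effective.}
\end{equation}
In particular, $\deg W$ increases with $W$.  Also $\deg W^m=m^n\deg W$.

\section{The fivefold and its K\"ahler metrics}\label{sec:fivefold}

In this section, we check the basic properties of $(X,A)$, verify the equation
satisfied by the boundary polynomial, and show that $c_1(A)$ has no extremal
metric.

\subsection{The polarized fivefold}

\begin{setup}\label{setup:fivefold}
Fix curves and line bundles satisfying \eqref{eq:genera} and
\eqref{eq:degrees}, and define $B,M,L,X,A$ as in Theorem~\ref{thm:main}.  A
frame of $L$ gives a fiber coordinate $z$ on $X$.  The vector field
$\xi=z\partial_z$ generates fiber scaling.  The sections $E_0=\{z=0\}$ and
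$E_\infty=\{z=\infty\}$ satisfy $A|_{E_0}=M$ and $A|_{E_\infty}=M\otimes L$.
Put
\[
 h_i(x)=\deg M_i+x\deg L_i,\qquad p=\prod_{i=0}^3h_i,\qquad
 q=\sum_{i=0}^3(1-g_i)\frac p{h_i}.
\]
Then $h_i=c_iu_i$, where
\[
 (c_i)_i=(461999,\,2327,\,356,\,52),\qquad
 (u_i)_i=(1+29x,\ 6-5x,\ 3-2x,\ 5-2x).
\]
Thus every $h_i$ is positive on $[0,1]$, while $h_0$ is strictly increasing and
$h_1$ is strictly decreasing.
\end{setup}

\begin{prop}\label{prop:geometry}
$X$ is a smooth projective fivefold, $A$ is ample, and
$H^0(X,T_X)=\mathbb C\xi$.  Hence $\Aut^0(X)=\mathbb C^*$.
\end{prop}

\begin{proof}
$X$ is a $\mathbb P^1$-bundle over a smooth projective fourfold, and $A$ is the
tautological bundle of the ample vector bundle $M\oplus(M\otimes L)$.  We have
$H^0(B,T_B)=0$ because $g_i\geq2$.  So every holomorphic vector field on $X$ is
a section of $\pi_*T_{X/B}=L^{-1}\oplus\mathcal O_B\oplus L$.  Finally,
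$H^0(B,L^{\pm1})=0$ because $\deg L_0>0>\deg L_1$.
\end{proof}

\subsection{The boundary polynomial}

Put $c=c_0c_1c_2c_3$, $\overline S=-135/29$ and
\[
 F(x)=90c\,x(1-x)(x^2-3x+1)^2.
\]
Then $F\geq0$ on $[0,1]$, and its only zero in $(0,1)$ is the irrational number
$\lambda=(3-\sqrt5)/2$.  For a continuous function $f$ on $[0,1]$, put
\begin{equation}\label{eq:D}
 \mathcal D(f)=p(0)f(0)+p(1)f(1)+\int_0^1(2q-\overline Sp)f\,\dd x.
\end{equation}

\begin{lem}\label{lem:boundary}
If $f$ is smooth on $[0,1]$, or continuous and concave on $[0,1]$, then
\begin{equation}\label{eq:D-by-parts}
 \mathcal D(f)=\int_{(0,1)}F\,f'',
\end{equation}
where $f''$ is understood as a measure.
\end{lem}

\begin{proof}
We have $F''=90cR$ with $R=-30x^4+140x^3-204x^2+102x-14$.  At the root $\rho_i$
of $u_i$ the relevant values are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 \rho_i&-1/29&6/5&3/2&5/2\\ \hline
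 R(\rho_i)&-12565266/29^4&-706/125&5/8&-147/8\\
 \prod_{l\ne i}u_l(\rho_i)&2341857/29^3&6981/125&-267/2&1911/2
\end{array}
\]
In each column, $90R(\rho_i)/\prod_{l\ne i}u_l(\rho_i)=2(1-g_i)/c_i$.  The
ratio of the leading coefficients of $F''$ and $p$ is $135/29$.  The partial
fraction expansion of $F''/p$ is therefore $-\overline S+\sum_i2(1-g_i)/h_i$.
Since $p(0)=p(1)=90c$, we obtain
\[
 F''=2q-\overline Sp,\qquad F(0)=F(1)=0,\qquad F'(0)=p(0),\qquad F'(1)=-p(1).
\]
Integration by parts now shows that $\mathcal D$ vanishes on affine functions
and that $\mathcal D((x-s)_+)=F(s)$ for $0<s<1$.  Up to an affine function,
$f(x)$ equals $\int_{(0,1)}\bigl((x-s)_+-x(1-s)\bigr)f''(\dd s)$.  Fubini's
theorem gives \eqref{eq:D-by-parts}.
\end{proof}

\subsection{Exclusion of extremal metrics}

The result of this subsection is also a case of \cite[Theorem~2]{ACG+08}.  We
give a direct proof.  We use
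$\dd\dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$.  For a K\"ahler form
$\omega$ on $X$, put $\dd V=\omega^5/5!$, let $\Ric(\omega)\in c_1(X)$ be the
Ricci form, and let $\Scal(\omega)$ be its trace.

\begin{thm}[{Calabi, \cite[Theorem~3]{Cal85}}]\label{thm:calabi}
An extremal metric on a compact complex manifold $Y$ is invariant under a
maximal compact connected subgroup of $\Aut^0(Y)$.
\end{thm}

\begin{lem}\label{lem:moment}
Let $\omega\in c_1(A)$ be a K\"ahler form invariant under
$S^1\subset\mathbb C^*$.  There is a smooth function $\mu\colon X\to[0,1]$ such
that $\iota_\xi\omega=\frac{\sqrt{-1}}{2\pi}\overline\partial\mu$, such that
$\xi\mu>0$ where $0<\mu<1$, and such that $\mu_*\dd V=p\,\dd x$.  For every
smooth function $f$ on $[0,1]$,
\begin{equation}\label{eq:scalar-identity}
 \int_Xf(\mu)\bigl(\Scal(\omega)-\overline S\bigr)\dd V
 =\mathcal D(f)-\int_Xf''(\mu)\,(\xi\mu)\,\dd V.
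\end{equation}
\end{lem}

\begin{proof}
We construct $\mu$ and then integrate the Ricci form by parts.

\medskip
\noindent\textbf{Step 1.} In this step, we define $\mu$ and compute two
push-forward measures, as in \cite{DH82}.  Choose an invariant Hermitian metric
on $A$ with curvature $\omega$.  In local frames of $M$ and $L$ it is given by a
weight $\varphi(b,s)$, where $b\in B$ and $s=\log|z|^2$, with
$\omega=\dd\dd^c\varphi$.  Here $\varphi$ is smooth at $z=0$, $\varphi-s$ is
smooth at $z=\infty$, and $\partial_s^2\varphi>0$.  The function
$\mu=\xi\varphi=\partial_s\varphi$ does not depend on the frames.  It equals $0$
on $E_0$ and $1$ on $E_\infty$, and it has the first two properties.

For $0<x<1$, the function $\varphi^x(b)=\min_s(\varphi(b,s)-xs)$ transforms as
a weight on $M+xL$.  So $\omega_x=\dd\dd^c\varphi^x$ is a form on $B$ in the
class $c_1(M)+xc_1(L)$.  In the coordinates $b$, $x=\mu$, $\arg z$, we have
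$\dd^c\varphi=\dd^c_b\varphi^x+x\,\dd^cs$ and $\dd^cs=\dd\arg z/2\pi$.  Hence
$\omega=\omega_x+\dd x\wedge(\dd^cs+\theta_x)$ for a local $1$-form $\theta_x$
on $B$.  Fix a K\"ahler form $\omega_B$ on $B$.  Integrating over $B$ and over
the circle, we get
\begin{equation}\label{eq:DH}
 \mu_*\dd V=p\,\dd x,\qquad
 \mu_*\bigl(\pi^*\Ric(\omega_B)\wedge\omega^4/4!\bigr)=2q\,\dd x.
\end{equation}

\medskip
\noindent\textbf{Step 2.} In this step, we derive \eqref{eq:scalar-identity}.
Define an invariant function $\psi$, with logarithmic poles along $E_0$ and
$E_\infty$, by
\[
 \dd V=e^\psi\,\pi^*\omega_B^4\wedge\sqrt{-1}\,\dd z\wedge\dd\overline z/|z|^2.
\]
The form multiplying $e^\psi$ is globally defined and is preserved by $\xi$.  So
$\xi\psi$ is the divergence of $\xi$ with respect to $\dd V$.  By the
Poincar\'e--Lelong formula,
\[
 \Ric(\omega)=\pi^*\Ric(\omega_B)+[E_0]+[E_\infty]-\dd\dd^c\psi.
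\]
Pair this with $f(\mu)\omega^4/4!$.  By \eqref{eq:DH}, the first three terms
give $\int_0^12qf\,\dd x+p(0)f(0)+p(1)f(1)$.  Contracting the identity
$\partial\psi\wedge\omega^5=0$ with $\xi$ and taking real parts gives
$\dd\mu\wedge\dd^c\psi\wedge\omega^4/4!=(\xi\psi)\,\dd V$.  The last term
therefore gives
\[
 \int_Xf'(\mu)\,\dd\mu\wedge\dd^c\psi\wedge\frac{\omega^4}{4!}
 =\int_Xf'(\mu)(\xi\psi)\,\dd V=-\int_Xf''(\mu)(\xi\mu)\,\dd V.
\]
Subtracting $\int_Xf(\mu)\overline S\,\dd V=\int_0^1\overline Spf\,\dd x$ yields
\eqref{eq:scalar-identity}.
\end{proof}

\begin{prop}\label{prop:no-extremal}
There is no extremal metric in $c_1(A)$.
\end{prop}

\begin{proof}
Suppose that $\omega\in c_1(A)$ is extremal.  By Theorem~\ref{thm:calabi} and
Proposition~\ref{prop:geometry}, it is $S^1$-invariant and the $(1,0)$-gradient
of its scalar curvature is a multiple of $\xi$.  So
$\Scal(\omega)-\overline S=\ell(\mu)$ for an affine function $\ell$.  Taking
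$f=\ell$ in \eqref{eq:scalar-identity} gives $\int_X\ell(\mu)^2\dd V=0$, so
$\ell=0$.  By \eqref{eq:D-by-parts} and \eqref{eq:scalar-identity}, the measures
$F\,\dd x$ and $\mu_*((\xi\mu)\,\dd V)$ then coincide.  Near $\lambda$, the
second one is at least a positive multiple of $p\,\dd x$.  This contradicts
$F(\lambda)=0$.
\end{proof}

\section{Linear series on a tower of curves}\label{sec:tower}

In this section, we attach a finite union of boxes to a space of rational
functions on $\mathbb P^1\times X$.  It bounds the dimension of the space from
above and its degree from below.

\subsection{One curve at a time}

\begin{setup}\label{setup:tower}
Keep Set-up~\ref{setup:fivefold}.  Put $C_{-1}=\mathbb P^1_t$,
$K_{-1}=\mathbb C$, and $K_{i+1}=K_i(C_i)$ for $-1\leq i\leq3$.  Thus
$K_0=\mathbb C(t)$, and $K:=K_4$ is the function field of $\mathbb P^1\times B$.
Fix nonzero rational sections of all $M_i$ and $L_i$.  They identify the
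function field of $\mathbb P^1\times X$ with $K(z)$, and they give
multiplicative embeddings
\[
 R_d=H^0(X,A^d)=\bigoplus_{j=0}^dV_{d,j}z^j\subset K[z],\qquad
 V_{d,j}=\bigotimes_{i=0}^3H^0(C_i,M_i^d\otimes L_i^j).
\]
A \emph{series of level $i$} is a finite-dimensional $K_i$-subspace
$W\subset K[z]$.  Its dimension is taken over $K_i$.  Its degree is taken in the
extension $K(z)/K_i$, which has transcendence degree $n=5-i$.

Let $W$ have level $i\leq3$.  On the curve $C_i$ over $K_i$, the subsheaf
$\mathcal E=\mathcal O\cdot W$ of the constant sheaf $K(z)$ is a globally
generated vector bundle.  For $y\geq0$, let $W[y]$ be the generic fiber of
$\mathcal E^y$.  This is a series of level $i+1$.

For $0\leq i\leq3$, define a measure on $[0,\infty)$ by
\[
 \nu_i=g_i\delta_0+\mathrm{Leb}|_{[2g_i-1,\infty)},
 \qquad\text{so that}\qquad
 \nu_i([0,y])=\max\{g_i,\ y+1-g_i\}.
\]
Put $\nu=\nu_0\otimes\nu_1\otimes\nu_2\otimes\nu_3$.
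\end{setup}

\begin{lem}\label{lem:one-curve}
Let $W,W'$ be series of level $i\leq3$.
\begin{enumerate}
\item We have $W[0]=K_{i+1}W$ and $W[y]\,W'[y']\subset(WW')[y+y']$.  If
$W\subset W'$ and $y\geq y'$, then $W[y]\subset W'[y']$.
\item If $i\geq0$, then $\dim W\leq\int\dim W[y]\,\dd\nu_i(y)$.
\item $\deg W\geq n\int_0^\infty\deg W[y]\,\dd y$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $W\ne0$.  Let $y_1>\dots>y_l$ be the slopes of the semistable
quotients $Q_1,\dots,Q_l$ of the Harder--Narasimhan filtration of
$\mathcal E=\mathcal O\cdot W$.  Since $\mathcal E$ is globally generated,
$y_l\geq0$.

(1) The first assertion follows from $y_l\geq0$.  Let
$\mathcal E'=\mathcal O\cdot W'$.  If the image of
$\mathcal E^y\otimes\mathcal E'^{\,y'}$ in $\mathcal O\cdot WW'$ is nonzero,
then it has $\mu_{\min}\geq y+y'$ by Theorem~\ref{thm:HN}(2).  The remaining
assertions now follow from Theorem~\ref{thm:HN}(1).

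(2) If $y_a>2g_i-2$, then $H^1(Q_a)=0$ by semistability and Serre duality, so
$h^0(Q_a)=(y_a+1-g_i)\rk Q_a$.  Otherwise, twist $Q_a$ by a positive multiple of
a rational point so that its slope lies in $(2g_i-2,2g_i-1]$.  This gives
$h^0(Q_a)\leq g_i\rk Q_a$.  Therefore
\[
 \dim W\leq h^0(\mathcal E)\leq\sum_a\nu_i([0,y_a])\rk Q_a
 =\int\rk\mathcal E^y\,\dd\nu_i(y).
\]

(3) Choose a projective model $Y$ of $K(z)/K_i$, with a morphism to $C_i$, on
which all the sheaves $N_a=\mathcal O_Y\cdot\mathcal E^{y_a}$ are invertible.
Then $N_1\subset\dots\subset N_l=\mathcal O_YW$.  Put $N_{l+1}=N_l$ and
$y_{l+1}=0$, and let $f$ be the class of the fiber over a rational point.  The
classes $P_a=N_a-y_af$ are nef by Theorem~\ref{thm:HN}(3).  The nef classes
$P_{a+1}$ and $P_a+(y_a-y_{a+1})f$ differ by the effective class $N_{a+1}-N_a$.
By \eqref{eq:nef} and $f^2=0$,
\[
 (P_{a+1}^n)\geq(P_a^n)+n(y_a-y_{a+1})(N_a^{n-1}\cdot f).
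\]
Computing on the generic fiber, we have $(N_a^{n-1}\cdot f)=\deg W[y]$ for
$y_{a+1}<y\leq y_a$.  Sum over $a$, and use $(P_1^n)\geq0$ and
$(P_{l+1}^n)=\deg W$.
\end{proof}

\subsection{The boxes of a series}

\begin{defn}\label{defn:Gamma}
Let $W\ne0$ be a series of level $4$.  Let $a(W)$ and $b(W)$ be the least and
the greatest exponent of $z$ occurring in an element of $W$.  Let $c(W)$ be the
number of common nonzero roots of the elements of $W$ in $\overline K$, counted
with multiplicity.  Put
\[
 \Gamma(W)=[a(W),\ b(W)-c(W)]\subset\mathbb R,\qquad\Gamma(0)=\emptyset.
\]
For a series $W$ of level $i\leq3$, define recursively
\[
 \Gamma(W)=\bigcup_{y\geq0}\{y\}\times\Gamma(W[y])\subset\mathbb R^{5-i}.
\]
\end{defn}

\begin{prop}\label{prop:Gamma}
Let $W,W'$ be series of level $i$, and let $n=5-i$.
\begin{enumerate}
\item $\Gamma(W)$ is a finite union of boxes with rational vertices, in each of
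which every side but the last starts at $0$.  It increases with $W$, and
$\Gamma(W)+\Gamma(W')\subset\Gamma(WW')$.
\item If $i=0$, then
$\dim W\leq\sum_{j\in\mathbb Z}\nu\{y\in\mathbb R^4\mid(y,j)\in\Gamma(W)\}$.
\item $n!\vol(\conv\Gamma(W))\leq\deg W$.
\end{enumerate}
\end{prop}

\begin{proof}
At level $4$, the numbers $a,b,c$ are additive under products.  When $W$ grows,
$a$ and $c$ can only decrease and $b$ can only increase.  After dividing $W$ by
its greatest common divisor, we see that $\deg W=b-a-c$ is the length of
$\Gamma(W)$, and that $\dim W\leq\deg W+1=\#(\Gamma(W)\cap\mathbb Z)$.
Assertions (1) and (2) follow by descending induction from
Lemma~\ref{lem:one-curve}(1) and (2).

We prove (3) by descending induction as well.  Let $i\leq3$, and let $P_y$ be
the slice of the rational polytope $P=\conv\Gamma(W)$ on which the first
coordinate is $y$.  By (1), $P_y$ decreases with $y\geq0$.  A rational point of
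$P$ is a rational convex combination of points of $\Gamma(W)$, so it lies in
$\frac1m\Gamma(W^m)$ for all sufficiently divisible $m$.  Fix $l\geq1$, and
apply this to the vertices of the finitely many nonempty slices $P_{r/l}$ with
$r\geq1$.  We obtain an $m$ such that
\[
 mP_{r/l}\subset\conv\Gamma\bigl(W^m[mr/l]\bigr)\qquad\text{for all }r\geq1.
\]
Lemma~\ref{lem:one-curve}(3), the monotonicity of the degree, and the induction
hypothesis give
\[
 m^n\deg W=\deg W^m\geq\frac{nm}l\sum_{r\geq1}\deg W^m[mr/l]
 \geq n!\,m^n\cdot\frac1l\sum_{r\geq1}\vol(P_{r/l}).
\]
Divide by $m^n$ and let $l\to\infty$.
\end{proof}

Recall the polytope $\Omega$ from \eqref{eq:Omega}.

\begin{lem}\label{lem:complete}
For all large $d$ and all $y=(y_0,\dots,y_3)\in\mathbb R^4_{\geq0}$,
\[
 (K_0R_d)[y_0][y_1][y_2][y_3]=\bigoplus_{j:\ (y,j)\in d\Omega}Kz^j.
\]
Hence $\Gamma(K_0R_d)$ lies in $d\Omega$ and contains all points of $d\Omega$
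whose last coordinate is an integer.
\end{lem}

\begin{proof}
The bundle $M_i^d\otimes L_i^j$ has degree $dh_i(j/d)$, so for large $d$ it is
globally generated for all $0\leq j\leq d$.  For $J\subset\{0,\dots,d\}$,
consider the series of level $i$
\[
 U_i(J)=\bigoplus_{j\in J}z^j\,K_i\otimes_{\mathbb C}
 \bigotimes_{l\geq i}H^0(C_l,M_l^d\otimes L_l^j).
\]
For $i\leq3$, the sheaf it generates is the direct sum over $j\in J$ of sums of
copies of $M_i^d\otimes L_i^j$.  Hence
$U_i(J)[y_i]=U_{i+1}(\{j\in J\mid dh_i(j/d)\geq y_i\})$.  Apply this four times,
starting from $U_0(\{0,\dots,d\})=K_0R_d$.
\end{proof}

\section{A formula for the Donaldson--Futaki invariant}\label{sec:formula}

In this section, we apply Proposition~\ref{prop:Gamma} to an arbitrary test
configuration of $(X,A)$.

\subsection{The concave function of a test configuration}

\begin{setup}\label{setup:test}
Keep Set-up~\ref{setup:tower}.  Let $(\mathcal X,\mathcal A)$ be a normal ample
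test configuration with generic fiber $(X,A^e)$, twisted as in
Section~\ref{subsec:test-configurations}, whose notation we use.  Consider the
series of level $-1$
\[
 W_d=H^0(\overline{\mathcal X},\overline{\mathcal A}{}^{d/e})
 =\bigoplus_{\tau\geq0}t^{-\tau}\mathcal F^\tau R_d.
\]
In a basis of $R_d$ adapted to $\mathcal F$, the sheaf generated by $W_d$ on
$\mathbb P^1$ is a direct sum of line bundles whose degrees are the jumps.  Thus
\begin{equation}\label{eq:first-step}
 W_d[\tau]=K_0\,\mathcal F^\tau R_d\qquad(\tau\geq0).
\end{equation}
Let $\Delta\subset\mathbb R^6$ be the closure of
$\bigcup_d\frac1d\Gamma(W_d)$.  We write its points as $(\tau,y,x)$ with
$y\in\mathbb R^4$.
\end{setup}

\begin{lem}\label{lem:G}
There is a continuous concave function $G\colon\Omega\to[0,\infty)$,
nonincreasing in each $y_i$, such that
\[
 \Delta=\{(\tau,y,x)\mid(y,x)\in\Omega,\ 0\leq\tau\leq G(y,x)\}.
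\]
Moreover, $\int_\Omega G\leq b_0$.
\end{lem}

\begin{proof}
We have $W_dW_{d'}\subset W_{d+d'}$.  By Proposition~\ref{prop:Gamma}(1), the
set $\frac1d\Gamma(W_d)$ grows when $d$ is replaced by a multiple, and $\Delta$
is convex.  Also, $\Delta$ is stable under decreasing $\tau$ or any $y_i$
towards $0$.  By Lemma~\ref{lem:complete} and the linear boundedness of
$\mathcal F$, it is a compact subset of $[0,\infty)\times\Omega$ containing
$\{0\}\times\Omega$.  So $\Delta$ is the region under an upper semicontinuous
concave function $G$, which is nonincreasing in each $y_i$.  A finite upper
semicontinuous concave function on a polytope is continuous
\cite[Theorem~10.2]{Roc70}.

The convex sets $\frac1d\conv\Gamma(W_d)$ with $d=e\cdot l!$ increase with $l$,
and their union is dense in $\Delta$.  For large $l$, the space $W_d$ generates
$\overline{\mathcal A}{}^{d/e}$, so $\deg W_d=6!\,b_0d^6$ by
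\eqref{eq:compactification}.  Proposition~\ref{prop:Gamma}(3) gives
$\vol(\Delta)\leq b_0$.
\end{proof}

\subsection{Semistability}

Let $\Omega_x=\prod_i[0,h_i(x)]$.  Let $\phi(x)$ be the mean of $G(\cdot,x)$ on
$\Omega_x$, and let $\phi_i(x)$ be its mean on the face $y_i=0$ of $\Omega_x$.
These functions are continuous, and $\phi_i\geq\phi$ by the monotonicity of $G$.
The function $\phi$ is concave, since each $h_i$ is affine and
\[
 \phi(x)=\int_{[0,1]^4}G\bigl(\theta_0h_0(x),\dots,\theta_3h_3(x),x\bigr)
 \,\dd\theta.
\]
Put
\[
 w^+(d)=d\sum_{j=0}^d\int_{d\Omega_{j/d}}G(y/d,j/d)\,\dd\nu(y).
\]

\begin{prop}\label{prop:formula}
We have $w^+(d)=b_0d^6+b_1^+d^5+o(d^5)$ for a number $b_1^+\geq b_1$, and
\begin{equation}\label{eq:formula}
 a_0\DF(\mathcal X,\mathcal A)=2(b_1^+-b_1)+\int_{(0,1)}F\cdot(-\phi'')
 +2\sum_{i=0}^3(g_i-1)\int_0^1\frac p{h_i}(\phi_i-\phi)\,\dd x.
\end{equation}
Each term on the right is nonnegative, so $\DF(\mathcal X,\mathcal A)\geq0$.
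\end{prop}

\begin{proof}
We bound $w$ by $w^+$, expand $w^+$, and compare coefficients.

\medskip
\noindent\textbf{Step 1.} In this step, we show that $w(d)\leq w^+(d)$.  By
\eqref{eq:first-step} and Proposition~\ref{prop:Gamma}(2),
\[
 w(d)=\int_0^\infty\dim\mathcal F^\tau R_d\,\dd\tau
 \leq\int_0^\infty\sum_{j=0}^d\nu\{y\mid(\tau,y,j)\in d\Delta\}\,\dd\tau
 =w^+(d).
\]

\medskip
\noindent\textbf{Step 2.} In this step, we expand $w^+(d)$.  Write
$\nu_i=\mathrm{Leb}+\sigma_i$ on $[0,\infty)$, where
$\sigma_i=g_i\delta_0-\mathrm{Leb}|_{[0,2g_i-1]}$ has compact support and total
mass $1-g_i$.  Expand the product $\nu$.  The terms with at least two factors
$\sigma_i$ contribute $O(d^2)$ to the integral below.  In a term with one factor
$\sigma_i$ we have $y_i/d=O(1/d)$, and $G$ is uniformly continuous.  Hence,
uniformly in $x\in[0,1]$,
\[
 \int_{d\Omega_x}G(y/d,x)\,\dd\nu(y)
 =d^4p(x)\phi(x)+d^3\sum_i(1-g_i)\frac{p(x)}{h_i(x)}\phi_i(x)+o(d^3).
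\]
For an absolutely continuous function $f$, Euler's summation formula reads
\[
 \sum_{j=0}^df(j/d)=d\int_0^1f\,\dd x+\frac{f(0)+f(1)}2
 +\int_0^1\bigl(\langle dx\rangle-\tfrac12\bigr)f'(x)\,\dd x,
\]
where $\langle u\rangle=u-\lfloor u\rfloor$.  The last integral tends to $0$ by
the Riemann--Lebesgue lemma.  A continuous concave function on $[0,1]$ is
absolutely continuous, so we may take $f=p\phi$.  Using Riemann sums for the
terms with $\phi_i$, we find
$w^+(d)=d^6\int_0^1p\phi\,\dd x+b_1^+d^5+o(d^5)$, where
\begin{equation}\label{eq:b1plus}
 b_1^+=\frac{p(0)\phi(0)+p(1)\phi(1)}2
 +\sum_i(1-g_i)\int_0^1\frac p{h_i}\phi_i\,\dd x.
\end{equation}

\medskip
\noindent\textbf{Step 3.} In this step, we deduce \eqref{eq:formula}.
Steps~1 and~2 give $b_0\leq\int_0^1p\phi\,\dd x=\int_\Omega G$, and
Lemma~\ref{lem:G} gives the opposite inequality.  So
$b_0=\int_0^1p\phi\,\dd x$, and Step~1 then gives $b_1\leq b_1^+$.  For large
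$d$, Riemann--Roch gives
\begin{equation}\label{eq:blocks}
 n_{d,j}:=\dim V_{d,j}=\prod_i\bigl(dh_i(j/d)+1-g_i\bigr)=\nu(d\Omega_{j/d}).
\end{equation}
Summing over $j$, we get $a_0=\int_0^1p\,\dd x$ and
$2a_1=p(0)+p(1)+2\int_0^1q\,\dd x$.  Since $\mathcal D(1)=0$, we have
$2a_1=\overline Sa_0$.  By \eqref{eq:DF}, \eqref{eq:b1plus} and \eqref{eq:D},
\[
 a_0\DF(\mathcal X,\mathcal A)=\overline Sb_0-2b_1
 =2(b_1^+-b_1)-\mathcal D(\phi)
 +2\sum_i(g_i-1)\int_0^1\frac p{h_i}(\phi_i-\phi)\,\dd x.
\]
It remains to apply Lemma~\ref{lem:boundary}.
\end{proof}

\section{Test configurations with vanishing invariant}\label{sec:classification}

In this section, we analyze equality in Proposition~\ref{prop:formula}.  We keep
Set-up~\ref{setup:test} and assume that $\DF(\mathcal X,\mathcal A)=0$.

\subsection{Comparison with a split filtration}

\begin{lem}\label{lem:vanishing}
We have $G(y,x)=\phi(x)$ on $\Omega$.  The function $\phi$ is affine on
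$[0,\lambda]$ and on $[\lambda,1]$, and
\begin{equation}\label{eq:weights-agree}
 w(d)=\sum_{j=0}^dn_{d,j}\,d\phi(j/d)+o(d^5).
\end{equation}
\end{lem}

\begin{proof}
All terms in \eqref{eq:formula} vanish.  Since $g_i\geq2$, we get
$\phi_i=\phi$.  As $G$ is continuous and nonincreasing in $y_i$, it does not
depend on $y_i$.  The measure $\phi''$ is supported at $\lambda$, the only zero
of $F$ in $(0,1)$.  Finally, $b_1=b_1^+$, and the sum in
\eqref{eq:weights-agree} equals $w^+(d)$ for large $d$ by \eqref{eq:blocks}.
\end{proof}

\begin{lem}\label{lem:split-bound}
If $s\in\mathcal F^\tau R_d$ and $z^j$ occurs in $s$, then
$\tau\leq d\phi(j/d)$.
\end{lem}

\begin{proof}
We may assume $\tau\geq0$.  Let $a$ be the least exponent of $z$ in $s$, and put
$x_0=a/d$.  Since $\Gamma(Ks)=\{a\}$, we have $(\tau,0,a)\in\Gamma(W_d)$.  As
$G$ does not depend on $y$, it follows that
\[
 (\tau/d,\,h(x_0),\,x_0)\in\Delta,\qquad\text{where }h=(h_0,h_1,h_2,h_3).
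\]

Fix $\epsilon>0$.  Since $h_0$ is strictly increasing and $h_1$ is strictly
decreasing, $h(x_0)$ has a neighborhood $\mathcal U$ such that $y\in\mathcal U$
and $(y,x)\in\Omega$ imply $|x-x_0|\leq\epsilon$.  By the definition of
$\Delta$, there are a large multiple $D$ of $d$ and a point
$(\tau',y,x)\in\frac1D\Gamma(W_D)$ with $y\in\mathcal U$ and
$\tau'\geq\tau/d-\epsilon$.  Decreasing $\tau'$ if necessary, we may assume
$\tau'\leq\tau/d$.  Consider the series of level $4$
\[
 U=K\mathcal F^{D\tau'}R_D=W_D[D\tau'][0][0][0][0].
\]
It contains the nonzero series $W_D[D\tau'][Dy_0][Dy_1][Dy_2][Dy_3]$.  By
Lemma~\ref{lem:complete}, a nonzero element of the latter involves only powers
$z^l$ with $|l-Dx_0|\leq\epsilon D$, and so has at most $2\epsilon D$ nonzero
roots.  Hence $c(U)\leq2\epsilon D$.

On the other hand, $U$ contains $s^{D/d}$, so $a(U)\leq jD/d\leq b(U)$.  Thus
$\Gamma(U)$ contains a point $Dx'$ with $|x'-j/d|\leq2\epsilon$.  Then
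$(\tau',0,x')\in\Delta$, so $\phi(x')\geq\tau/d-\epsilon$.  Let $\epsilon\to0$.
\end{proof}

\subsection{Identification with a product}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Twisting by a character affects neither the hypothesis nor the conclusion, so we
work in Set-up~\ref{setup:test}.  The inequality is
Proposition~\ref{prop:formula}.  Assume that $\DF(\mathcal X,\mathcal A)=0$, and
put
\[
 \widetilde{\mathcal R}_d
 =\bigoplus_{j=0}^dt^{-\lfloor d\phi(j/d)\rfloor}\,\mathbb C[t]\,V_{d,j}z^j.
\]
Lemma~\ref{lem:split-bound} gives
$\mathcal R_d\subset\widetilde{\mathcal R}_d$.  The codimension is the
difference of the sums of the jumps, namely
$\sum_jn_{d,j}\lfloor d\phi(j/d)\rfloor-w(d)$.  So \eqref{eq:weights-agree}
becomes
\begin{equation}\label{eq:budget}
 \dim_{\mathbb C}(\widetilde{\mathcal R}_d/\mathcal R_d)
 +\sum_{j=0}^dn_{d,j}\bigl\langle d\phi(j/d)\bigr\rangle=o(d^5).
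\end{equation}
Both terms are nonnegative, and we use them in turn.

\medskip
\noindent\textbf{Step 1.} In this step, we show that $\phi(x)=\alpha+\beta x$
with $e\alpha,\beta\in\mathbb Z$.  Let $I$ be $[0,\lambda]$ or $[\lambda,1]$,
and write $\phi(x)=\alpha+\beta x$ on $I$.  For large $d$, all $n_{d,j}$ exceed
a fixed positive multiple of $d^4$.  By \eqref{eq:budget}, the mean of
$\langle\alpha d+\beta j\rangle$ over the integers $j\in dI$ tends to $0$.
Hence for large $d$ there are two consecutive values of $j$ at which
$\langle\alpha d+\beta j\rangle$ is arbitrarily small.  This forces
$\beta\in\mathbb Z$.  Then $\langle\alpha d\rangle\to0$, and comparing $d$ with
$d+e$ gives $e\alpha\in\mathbb Z$.  The two affine pieces of $\phi$ thus have
rational coefficients.  They agree at the irrational number $\lambda$, so they
are equal.

\medskip
\noindent\textbf{Step 2.} In this step, we show that
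$\mathcal R_d=\widetilde{\mathcal R}_d$ for all $d$.  Suppose that
$\sigma\in\widetilde{\mathcal R}_{d_0}\setminus\mathcal R_{d_0}$.  Then $\sigma$
is a rational section of $\mathcal A^{d_0/e}$ which is regular where $t\ne0$.
Since $\mathcal X$ is normal, $\sigma$ has a pole along an irreducible component
$E$ of the central fiber.  By Step~1,
$\widetilde{\mathcal R}_{d_0}\widetilde{\mathcal R}_d\subset
\widetilde{\mathcal R}_{d+d_0}$, so multiplication by $\sigma$ defines a linear
map
\[
 \mathcal R_d\to\widetilde{\mathcal R}_{d+d_0}/\mathcal R_{d+d_0}.
\]
Every section in its kernel vanishes along $E$.  For large $d$, the restriction
$\mathcal R_d\to H^0(E,\mathcal A^{d/e}|_E)$ is surjective by Serre vanishing.
The rank of our map is therefore at least $h^0(E,\mathcal A^{d/e}|_E)$.  This
grows like a positive multiple of $d^5$, since $\dim E=5$ and $\mathcal A|_E$ is
ample.  We have contradicted \eqref{eq:budget}.

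Thus $\mathcal R_d=\bigoplus_jt^{-(\alpha d+\beta j)}\mathbb C[t]\,V_{d,j}z^j$
for all $d$, as asserted.
\end{proof}

\section{Proof of Theorem A}\label{sec:main-proof}

It remains to choose the curves and to collect the results.  For the curves we
use the same theorem as \cite{Liu26}.

\begin{thm}[{Zarhin, \cite[Theorem~2.1]{Zar00}}]\label{thm:zarhin}
If $f\in\mathbb Q[u]$ has degree $m\geq5$ and Galois group $S_m$, then the
Jacobian of the curve $v^2=f(u)$ has endomorphism ring $\mathbb Z$ over
$\overline{\mathbb Q}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Hilbert's irreducibility theorem, such polynomials exist in every degree
$m=2g_i+1$.  The endomorphism ring of an abelian variety does not change from
$\overline{\mathbb Q}$ to $\mathbb C$.  So Theorem~\ref{thm:zarhin} gives complex
curves $C_i$ of genus $g_i$ with simple Jacobians.  Simple abelian varieties of
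different dimensions have no nonzero homomorphisms between them.  This proves
the first assertion.

Now take any curves and line bundles satisfying \eqref{eq:genera} and
\eqref{eq:degrees}.  Assertion (1) is Proposition~\ref{prop:geometry}, and
assertion (3) is Proposition~\ref{prop:no-extremal}.  The inequality in (2) is
part of Theorem~\ref{thm:equality}.  In the case of equality, that theorem shows
that $(\mathcal X,\mathcal A)$ has the same filtration as the product
configuration in which fiber scaling contributes the jump $\beta j$ and a scalar
character contributes the jump $(e\alpha)(d/e)$.  A test configuration is
determined by its filtration, so $(\mathcal X,\mathcal A)$ is this product.
\end{proof}

\end{document}
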